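\documentclass[12pt,leqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathcal T}
\newcommand{\B}{\mathcal B}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vol}{\operatorname{vol}}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

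\title[Tate--Shafarevich Groups within Polynomial Families]{On the Structure of Tate--Shafarevich Groups within Polynomial Families of Quadratic Twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be any abelian variety over $\Q$ and $P$ any nonconstant squarefree polynomial. We determine the 2-primary part of the Tate--Shafarevich group of the quadratic twist $A^{P(n)}$, up to a number of summands that is bounded on average, from local data at the primes dividing $P(n)$. It follows that $\log|\Sha[2^k]|$ obeys an Erd\H{o}s--Kac law for every $k$, with a maximum of Gaussians as its limit. We also prove that $\Sha[2]$ is unbounded in non-isotrivial families of elliptic curves of arbitrary degree, apart from finitely many constant twists of the family.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Distributions of Tate--Shafarevich Groups}

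Let $A$ be an abelian variety over $\Q$, and write $A^d$ for its quadratic twist by $d$. The group $\Sha(A^d)[2^\infty]$ is a finite direct sum of groups $\Z/2^k\Z$ and $\Q_2/\Z_2$. For a group $G$ of this form, let $m_k(G)$ and $m_\infty(G)$ be the multiplicities of these summands, and put
$$\dist(G,G')=\sum_{1\le k\le\infty}|m_k(G)-m_k(G')|.$$
We ask what $\Sha(A^d)[2^\infty]$ looks like, up to bounded distance, for a typical $d$.

Klagsbrun \cite{K} proved that, for a general elliptic curve with one rational point of order two, the logarithm of the Tamagawa ratio of a twist is asymptotically Gaussian. Hence at least half of the twists have large 2-Selmer group. See \cite{X}, \cite{KLO} and \cite{KK} for related results. Smith \cite{S1}, \cite{S2} has since shown that almost all twists of an elliptic curve over $\Q$ have rank at most one, so these Selmer elements give large Tate--Shafarevich groups.

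Less is known when $d$ runs over the values of a polynomial. Building on \cite{KPS} and \cite{S1}, Koymans and Smith \cite{KS} proved that Tamagawa ratios predict the size of a Selmer group up to a bounded factor, provided the underlying Galois module is constant in the family. They also bounded the exponential moments of the rank in polynomial twist families. Together these results determine $\dim\Sha(A^d)[2]$ up to a bounded error. The module $A^d[2^k]$ is not constant when $k\ge2$, and our aim is to treat all $k$.

Fix a finite set $S$ of primes containing 2 and the bad primes of $A$. For a nonzero integer $d$, let $D(d)$ be the set of primes $p\notin S$ with $\ord_p d$ odd. Let $\B_k$ be the set of quotients of $A$ by Galois-stable subgroups of $A[2^k]$. Define
$$\tau_B(d)=\sum_{p\in D(d)}\dim_{\F_2}B(\F_p)[2],\qquad U_k(d)=\max_{B\in\B_k}\big(\tau_B(d)-\tau_A(d)\big).$$
By Lemma \ref{concave}, the sequence $U_k(d)$ is concave and eventually constant. We may therefore define a finite group
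$$\Sigma_A(d)=\bigoplus_{k\ge1}(\Z/2^k\Z)^{\,2U_k(d)-U_{k-1}(d)-U_{k+1}(d)}.$$

Let $P\in\Z[t_1,\dots,t_s]$ be nonconstant and squarefree over $\Q$. Let $\Omega(X)$ be the set of $n\in\Z^s$ with $\max|n_i|\le X$ and $P(n)\ne0$.

\begin{thm}\label{main}
There is a constant $C=C(A,P,S)$ such that, for all $\kappa\ge1$ and $X\ge C$,
$$\frac1{|\Omega(X)|}\sum_{n\in\Omega(X)}\exp\Big(\kappa\,\dist\big(\Sha(A^{P(n)})[2^\infty],\ \Sigma_A(P(n))\big)\Big)\le\exp\exp(C\kappa).$$
\end{thm}

In particular, for some $c>0$ and all large $r$, the two groups differ in more than $r$ summands for at most a proportion $r^{-cr}$ of the $n$. We do not assume that $\Sha$ is finite. By Weil restriction, the theorem also applies to twists by $P(n)$ of an abelian variety over any number field.

To state the limit law, let $K/\Q$ be a finite Galois extension containing the fields of definition of all the groups $B[2]$ above and of the absolutely irreducible factors of $P$. For $\sigma\in\Gamma=\Gal(K/\Q)$, let $\nu(\sigma)$ be the number of these factors that $\sigma$ fixes up to scalars. Put
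$$f_B(\sigma)=\dim B[2]^\sigma-\dim A[2]^\sigma,\qquad \langle f\rangle=\frac1{|\Gamma|}\sum_{\sigma\in\Gamma}\nu(\sigma)f(\sigma),\qquad \mu_k=\max_{B\in\B_k}\langle f_B\rangle .$$
Let $(Z_B)$ be a centered Gaussian family with covariances $\langle f_Bf_{B'}\rangle$.

\begin{thm}\label{law}
Let $n$ be uniformly distributed in $\Omega(X)$. As $X\to\infty$,
$$\frac{\log_2|\Sha(A^{P(n)})[2^k]|-\mu_k\log\log X}{\sqrt{\log\log X}}\ \longrightarrow\ \max\{Z_B: B\in\B_k,\ \langle f_B\rangle=\mu_k\}$$
in distribution, jointly for any finite set of $k$.
\end{thm}

For the curves studied in \cite{K}, this takes the following form. If $s=1$, let $j(\delta)$ be the number of irreducible factors of $P$ over $\Q$ whose root field contains $\sqrt\delta$.

\begin{cor}\label{ell}
Let $E$ be the elliptic curve $y^2=x^3+ax^2+bx$, where $\Delta=a^2-4b$ is not a square, and let $s=1$. Put $\mu=\frac12(j(b)-j(\Delta))$ and $v=\frac12(j(1)-j(b\Delta))$. Write $L=\log\log X$ and $h(n)=\dim\Sha(E^{P(n)})[2]$, and let $Z$ be a standard Gaussian.
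\begin{enumerate}[(i)]
\item If $\mu>0$, then $(h(n)-\mu L)/\sqrt{vL}$ converges in distribution to $Z$.
\item If $\mu=0$ and $v>0$, then $h(n)/\sqrt{vL}$ converges in distribution to $\max(Z,0)$.
\item In all other cases, $h(n)$ is bounded in probability.
\end{enumerate}
\end{cor}

Summands of every order can occur in unbounded number, even for $P(t)=t$. The next corollary extends a phenomenon found over quadratic fields by Morgan and Paterson \cite{MP}.

\begin{cor}\label{multi}
Let $E/\Q$ have full rational two-torsion. Let $F$ be a multiquadratic field of degree $2^r>1$, unramified at 2 and at the bad primes of $E$. Suppose $P$ has a linear factor over $\Q$. There is $c>0$ such that, for all but $o(|\Omega(X)|)$ of the $n\in\Omega(X)$, the group $\Sha(E^{P(n)}/F)[2^\infty]$ has $(c+o(1))\log\log X$ summands $\Z/2^r\Z$. The number of summands of larger order is bounded in probability.
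\end{cor}

The analytic input to Theorem \ref{main} is entirely that of \cite{KS}. The additional step is Proposition \ref{chain}. It factors any isogeny of 2-power degree, in a way that depends on $d$, into isogenies whose kernels are unchanged by twisting, with no loss in the Tamagawa bound. The use of a well-chosen isogenous variety to bound ranks goes back to Smith \cite{S1}. The proof of the proposition is modeled on the classical argument that a stable bundle has no nonzero nilpotent endomorphism.

For non-isotrivial families of large degree, it is not known in general whether a large Tamagawa ratio produces elements of $\Sha$ or rational points. An elementary descent nearly settles the question of unboundedness.

\begin{thm}\label{surface}
Let $E_t$ be the family $y^2=x^3+a(t)x^2+b(t)x$, where $a,b\in\Z[t]$ and both $b$ and $\Delta=a^2-4b$ are nonzero. Suppose $\Delta$ has a nonconstant irreducible factor $f$ of odd multiplicity with $f\nmid b$. Then
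$$\sup_{n\in\Z,\ b(n)\Delta(n)\neq0}\dim\Sha(E_n^m)[2]=\infty$$
for all but finitely many squarefree $m$. If $\Q[t]/(f)$ has no quadratic subfield, there is at most one exception.
\end{thm}

These results fall short of the full conjectural picture. We do not find the distribution of the bounded error in Theorem \ref{main}, we say nothing about the odd part of $\Sha$, and we cannot exclude the exceptions in Theorem \ref{surface}.

\subsection{Layout}
Section \ref{bg} collects what we need about Selmer groups and states the theorem of Koymans and Smith. In Section \ref{local} we compute the local conditions at twisted primes and check the hypotheses of that theorem. Section \ref{chains} contains the factorization of isogenies. The results above are proved in Section \ref{proofs}, using an Erd\H{o}s--Kac theorem for polynomial values established in Appendix \ref{app}.

\section{Selmer Groups}\label{bg}

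Let $\phi:B\to B'$ be an isogeny over $\Q$ with kernel $M$. For a place $v$, let $H^1_\phi(\Q_v,M)$ be the image of $B'(\Q_v)$ under the Kummer map. Equivalently, it is the kernel of $H^1(\Q_v,M)\to H^1(\Q_v,B)$. The group $\Sel_\phi$ consists of the classes in $H^1(\Q,M)$ that lie in these subgroups at every place.

\begin{definition}
The \textbf{Tamagawa ratio} of $\phi$ is
$$\T(\phi)=\prod_v\frac{|H^1_\phi(\Q_v,M)|}{|M(\Q_v)|}.$$
\end{definition}

\begin{lemma}\label{basic}
For isogenies $\phi:B\to B'$ and $\psi:B'\to B''$, we have
$$|\Sel_\phi|\ge\frac{\T(\phi)}{\deg\phi}\qquad\text{and}\qquad \frac{|\Sel_\phi|}{\deg\psi}\le|\Sel_{\psi\phi}|\le|\Sel_\phi|\,|\Sel_\psi|.$$
\end{lemma}
\begin{proof}
Let $M^\vee$ be the Cartier dual of $M$. The formula of Cassels, Greenberg and Wiles \cite[Theorem 8.7.9]{NSW} reads
$$\frac{|\Sel_\phi|}{|\Sel_{\hat\phi}|}=\frac{|M(\Q)|}{|M^\vee(\Q)|}\,\T(\phi),$$
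which gives the first inequality. The others follow from the standard exact sequence $B'(\Q)[\psi]\to\Sel_\phi\to\Sel_{\psi\phi}\to\Sel_\psi$.
\end{proof}

We now state the result we use from \cite{KS}. Let $M$ be a finite $G_\Q$-module that is killed by 2 and unramified outside $S$. For $p\notin S$, let $\overline G_p\simeq\hat\Z\times\Z/2\Z$ be the quotient of $G_{\Q_p}$ by the index two subgroup of inertia, so that $H^1(\Q_p,M)=H^1(\overline G_p,M)$.

Consider pairs $(p,L)$, where $p\notin S$ and $L$ is a subgroup of $H^1(\Q_p,M)$. Call $(p,L)$ and $(q,L')$ \textbf{equivalent} if there are an isomorphism $\iota:\overline G_p\to\overline G_q$ and an element $\sigma\in G_\Q$ such that $\sigma\gamma=\iota(\gamma)\sigma$ on $M$ for all $\gamma\in\overline G_p$, and the induced map on cohomology identifies $L$ with $L'$.

Suppose that each element $x$ of a set $\mathcal X$ carries local conditions $L_{x,v}\subset H^1(\Q_v,M)$, defining a Selmer group $\Sel_x$. Put
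$$\T_x^{\max}=\max_{T\subset M}\prod_v\frac{|\text{preimage of }L_{x,v}\text{ in }H^1(\Q_v,T)|}{|H^0(\Q_v,T)|},$$
where $T$ runs over submodules. Suppose that for each $p\notin S$ we are given a \textbf{label} $\lambda_{x,p}$, which is either $L_{x,p}$ or the symbol $\emptyset$. Finally, suppose that $x$ has a height, which is at least the product of the primes in $S$ and the primes with $\lambda_{x,p}\ne H^1_{\mathrm{ur}}(\Q_p,M)$. Assume that the set $\mathcal X_H$ of elements of height at most $H$ is finite.

\begin{theorem}[Koymans--Smith]\label{KSthm}
Suppose there are probability measures $\pi_p$ on the labels at $p$, and a constant $c>0$, with the following properties.
\begin{enumerate}[(a)]
\item If $H>10$, $Q\le H^c$ is squarefree and prime to $S$, and $(\lambda_p)_{p\mid Q}$ are labels, then the proportion of $x\in\mathcal X_H$ with these labels is within $H^{-c}$ of $\prod_{p\mid Q}\pi_p(\lambda_p)$.
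\item We have $\sum_p\pi_p(\emptyset)<\infty$, and $\pi_p(\lambda)=O(1/p)$ for $\lambda\ne H^1_{\mathrm{ur}}(\Q_p,M)$.
\item For each equivalence class, the sum of $\pi_p(L)$ over its members $(p,L)$ with $p\le H$ is either bounded, or at least $c\log\log H-1$ for all $H>10$.
\end{enumerate}
Then there is $C$ such that, for all $\kappa\ge1$ and $H>100$,
$$\sum_{x\in\mathcal X_H}\left(\frac{|\Sel_x|}{\T_x^{\max}}\right)^\kappa\le\exp\exp(C\kappa)\,|\mathcal X_H|.$$
\end{theorem}
\begin{proof}
This is \cite[Theorem 2.7]{KS} with trivial weight, combined with the comparison in \cite[Definition 2.5]{KS} between a quasi-decorated module and its realizations. The Tamagawa lower bound used there is at most $|M|\,\T_x^{\max}$, and we absorb the factor $|M|^\kappa$ into $C$.
\end{proof}

\begin{definition}
A function $R(n)\ge0$ is \textbf{small} if there is $C$ such that the mean of $e^{\kappa R(n)}$ over $\Omega(X)$ is at most $\exp\exp(C\kappa)$ for all $\kappa\ge1$ and $X\ge C$.
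\end{definition}

Constants are small. By the Cauchy--Schwarz inequality, a finite sum of small functions is small.

\section{Local Conditions at Twisted Primes}\label{local}

Throughout this section, $\phi:B\to B'$ is an isogeny of 2-power degree between varieties isogenous to $A$, and $\phi^d:B^d\to B'^d$ is its twist.

\begin{lemma}\label{localconds}
Let $p\notin S$.
\begin{enumerate}[(i)]
\item If $p\notin D(d)$, the local condition for $\phi^d$ at $p$ is the unramified subgroup, and the factor of $\T(\phi^d)$ at $p$ is 1.
\item If $p\in D(d)$, the local condition is the Kummer image of $B'^d(\Q_p)[2]$, and the factor is $|B'(\F_p)[2]|/|B(\F_p)[2]|$.
\end{enumerate}
Consequently, $\log_2\T(\phi^d)=\tau_{B'}(d)-\tau_B(d)+O(1)$, uniformly in $d$.
\end{lemma}
\begin{proof}
Part (i) is standard, since $B^d$ has good reduction at $p$. In (ii), an element of inertia acts on $B^d[2^\infty]$ as $-1$. Hence
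$$B^d(\Q_p)[2^\infty]=B(\Q_p)[2]\simeq B(\F_p)[2],$$
and likewise for $B'$. The profinite group $B^d(\Q_p)$ has an open pro-$p$ subgroup, so it is the product of this finite 2-group and its prime-to-2 part. The map $\phi^d$ is an isomorphism on prime-to-2 parts. This gives the local condition. The local factor is the order of the cokernel of $\phi^d$ on $\Q_p$-points divided by the order of the kernel, which is the ratio of the orders of the two finite 2-groups.

At each of the remaining places there are only finitely many local twists, so these places contribute $O(1)$.
\end{proof}

Let $\rho(p)$ be the density of $n\in\Z_p^s$ with $\ord_pP(n)=1$, and let $\rho_2(p)$ be the density with $p^2\mid P(n)$.

\begin{lemma}\label{density}
We have $\rho(p)=\nu(\Frob_p)/p+O(p^{-3/2})$ and $\rho_2(p)=O(p^{-2})$.
\end{lemma}
\begin{proof}
For large $p$, the absolutely irreducible factors of $P$ remain distinct and absolutely irreducible modulo primes above $p$. By the Lang--Weil estimate \cite{LW}, the polynomial $P$ has $\nu(\Frob_p)p^{s-1}+O(p^{s-3/2})$ zeros in $\F_p^s$. As $P$ is squarefree, $O(p^{s-2})$ of these are singular. Among the lifts modulo $p^2$ of a nonsingular zero, a proportion $1/p$ are zeros modulo $p^2$.
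\end{proof}

We will also use the following consequence of counting lattice points in a box. If $w$ is a function on $(\Z/q\Z)^s$ with $|w|\le1$, and $q\le X$, then
\begin{equation}\label{box}
\frac1{|\Omega(X)|}\sum_{n\in\Omega(X)}w(n)=\frac1{q^s}\sum_{n\bmod q}w(n)+O(q/X).
\end{equation}

\begin{proposition}\label{step}
Suppose that $M=\ker\phi$ is killed by 2. There is a small function $R_\phi$ such that, with $d=P(n)$,
$$\log_2|\Sel_{\phi^d}|\le\max_{T\subset M}\big(\tau_{B/T}(d)-\tau_B(d)\big)+R_\phi(n).$$
\end{proposition}
\begin{proof}
Since $-1$ acts trivially on $M$, the kernel of $\phi^d$ is $M$ for every $d$. We apply Theorem \ref{KSthm} to the set of $n$ with $P(n)\ne0$, using the local conditions of $\phi^{P(n)}$. We use the label $\emptyset$ exactly when $p^2\mid P(n)$. The height of $n$ is $C_0\max(1,|n_1|,\dots,|n_s|)^{\deg P}$, with $C_0$ large.

The label at $p$ depends only on $n$ modulo $p^2$. Let $\pi_p$ be its distribution. For small $c$ and large $H$, property (a) follows from \eqref{box} with $q=Q^2$. After decreasing $c$, only $Q=1$ occurs for the remaining $H$. Property (b) follows from Lemmas \ref{localconds} and \ref{density}.

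For (c), put $K'=K(B[4])$ and discard the finitely many primes ramified in $K'$. Suppose $p^2\nmid d$. We claim that the equivalence class of the local condition at $p$ depends only on $\ord_pd\in\{0,1\}$ and the conjugacy class of $\Frob_p$ in $\Gal(K'/\Q)$.

This is clear if $\ord_pd=0$. If $\ord_pd=1$, generate $\overline G_p$ by the Frobenius element $\gamma$ fixing $\sqrt d$ and the nontrivial inertia element $\eta$. By Lemma \ref{localconds}, the local condition is the image of the connecting map for the twist of the sequence
$$0\to M\to\phi^{-1}(B'[2])\to B'[2]\to0.$$
The middle term lies in $B[4]$. On its twist, $\gamma$ acts as $\Frob_p$ and $\eta$ acts as $-1$. So if $\Frob_q=\sigma\Frob_p\sigma^{-1}$, then $\sigma$ and the isomorphism matching the generators give an equivalence. This proves the claim.

Up to a bounded error, each sum in (c) is therefore a finite sum of expressions $\sum\rho(p)$ and $\sum(1-\rho(p)-\rho_2(p))$, each taken over the $p\le H$ in one Frobenius class. By Lemma \ref{density} and the Chebotarev density theorem, each expression is either bounded or $\gg\log\log H$ for large $H$. This gives (c) after decreasing $c$.

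Finally, for $T\subset M$, the preimage in $H^1(\Q_v,T)$ of the local condition for $\phi^d$ is the kernel of $H^1(\Q_v,T)\to H^1(\Q_v,B^d)$. This is the local condition for $B^d\to(B/T)^d$. By Lemma \ref{localconds}, $\log_2\T_n^{\max}$ is the maximum in the statement up to $O(1)$.
\end{proof}

\section{Chains of Isogenies}\label{chains}

Fix $d$. Let $\Lambda_0$ be the 2-adic Tate module of $A$, and let $V=\Lambda_0\otimes\Q_2$. By a \textbf{stable lattice} we mean a $G_\Q$-stable $\Z_2$-lattice in $V$. A stable lattice $\Lambda\supset\Lambda_0$ is the Tate module of the quotient $A_\Lambda$ of $A$ by $\Lambda/\Lambda_0\subset A[2^\infty]$. Thus $\B_k$ corresponds to the stable lattices between $\Lambda_0$ and $2^{-k}\Lambda_0$.

For any stable lattice $\Lambda$, put
$$J_p\Lambda=2\Lambda+(\Frob_p-1)\Lambda,\qquad \tau(\Lambda)=\sum_{p\in D(d)}\log_2[\Lambda:J_p\Lambda].$$
The kernel and cokernel of $\Frob_p-1$ on $\Lambda/2\Lambda$ have the same dimension. Hence $\tau(\Lambda)=\tau_{A_\Lambda}(d)$ when $\Lambda\supset\Lambda_0$.

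\begin{lemma}\label{super}
We have $\tau(2\Lambda)=\tau(\Lambda)$ and
$$\tau(\Lambda+\Lambda')+\tau(\Lambda\cap\Lambda')\ge\tau(\Lambda)+\tau(\Lambda').$$
\end{lemma}
\begin{proof}
The first statement is clear. Fix a Haar measure on $V$. Any two lattices $N,N'$ satisfy $\vol(N+N')\vol(N\cap N')=\vol(N)\vol(N')$. We have $J_p(\Lambda+\Lambda')=J_p\Lambda+J_p\Lambda'$ and $J_p(\Lambda\cap\Lambda')\subset J_p\Lambda\cap J_p\Lambda'$. Therefore
$$\vol(J_p(\Lambda+\Lambda'))\vol(J_p(\Lambda\cap\Lambda'))\le\vol(J_p\Lambda)\vol(J_p\Lambda').$$
Divide the identity for $\Lambda,\Lambda'$ by this inequality, take logarithms, and sum over $p$.
\end{proof}

\begin{lemma}\label{concave}
We have $2U_k(d)\ge U_{k-1}(d)+U_{k+1}(d)$ for $k\ge1$. There is $k_0$, depending only on $A$, such that $U_k(d)=U_{k_0}(d)$ for all $k\ge k_0$.
\end{lemma}
\begin{proof}
Let $N$ and $N'$ be stable lattices attaining $U_{k-1}(d)$ and $U_{k+1}(d)$. Both $N+2N'$ and $\frac12(N\cap2N')$ lie between $\Lambda_0$ and $2^{-k}\Lambda_0$. The inequality follows from Lemma \ref{super} applied to $N$ and $2N'$.

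By Faltings \cite{F}, the isogeny class of $A$ contains finitely many isomorphism classes. Choose $k_0$ so that each class meeting some $\B_k$ meets $\B_{k_0}$.
\end{proof}

For stable lattices $\Lambda\subset\Lambda'$, define
$$\beta(\Lambda,\Lambda')=\max_{\Lambda\subset N\subset\Lambda'}\tau(N)-\tau(\Lambda),$$
where $N$ runs over stable lattices. Thus $U_k(d)=\beta(\Lambda_0,2^{-k}\Lambda_0)$.

\begin{proposition}\label{chain}
For stable lattices $\Lambda\subsetneq\Lambda'$, there is a chain of stable lattices $\Lambda=N_0\subsetneq N_1\subsetneq\dots\subsetneq N_l=\Lambda'$ such that $2N_i\subset N_{i-1}$ for every $i$ and
$$\sum_{i=1}^l\beta(N_{i-1},N_i)=\beta(\Lambda,\Lambda').$$
\end{proposition}
\begin{proof}
We use induction on $[\Lambda':\Lambda]$. If $2\Lambda'\subset\Lambda$, take $l=1$.

Otherwise, the group $G=\Lambda'/\Lambda$ is not killed by 2, so $2G$ and $G[2]$ are nonzero proper subgroups. They correspond to the stable lattices $\Lambda+2\Lambda'$ and $\frac12\Lambda\cap\Lambda'$. Lemma \ref{super}, applied to $\Lambda$ and $2\Lambda'$, gives
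\begin{equation}\label{key}
\tau(\Lambda+2\Lambda')+\tau(\tfrac12\Lambda\cap\Lambda')\ge\tau(\Lambda)+\tau(\Lambda').
\end{equation}
Let $N$ maximize $\tau$ among the stable lattices strictly between $\Lambda$ and $\Lambda'$. Write $x=\tau(\Lambda)$, $y=\tau(N)$ and $z=\tau(\Lambda')$. By \eqref{key}, $y\ge\min(x,z)$. By the choice of $N$,
$$\beta(\Lambda,N)=\max(x,y)-x,\quad \beta(N,\Lambda')=\max(y,z)-y,\quad \beta(\Lambda,\Lambda')=\max(x,y,z)-x.$$
If $y\ge x$, the first two quantities add up to the third. If $y<x$, then $z\le y$, and all three vanish. In either case
$$\beta(\Lambda,N)+\beta(N,\Lambda')=\beta(\Lambda,\Lambda').$$
Now apply the inductive hypothesis to $\Lambda\subsetneq N$ and $N\subsetneq\Lambda'$.
\end{proof}

\section{Proof of Main Theorems}\label{proofs}

We first compute the order of the $2^k$-Selmer group.

\begin{proposition}\label{selmer}
For each $k\ge1$, the function $\big|\log_2|\Sel_{2^k}(A^{P(n)})|-U_k(P(n))\big|$ is small.
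\end{proposition}
\begin{proof}
Put $d=P(n)$. For $B\in\B_k$, multiplication by $2^k$ on $A^d$ factors through $A^d\to B^d$. Lemmas \ref{basic} and \ref{localconds} therefore give
$$\log_2|\Sel_{2^k}(A^d)|\ge U_k(d)-O(1).$$

There are finitely many pairs of stable lattices $N\subsetneq N'$ between $\Lambda_0$ and $2^{-k}\Lambda_0$ with $2N'\subset N$. Each gives an isogeny $\phi:A_N\to A_{N'}$ to which Proposition \ref{step} applies. Let $R$ be the sum of all the functions $R_\phi$, so that $R$ is small.

For the given $d$, apply Proposition \ref{chain} to $\Lambda_0\subsetneq2^{-k}\Lambda_0$. This factors multiplication by $2^k$ into distinct isogenies $\phi_i$ from our finite list. By Lemma \ref{basic} and Proposition \ref{step},
$$\log_2|\Sel_{2^k}(A^d)|\le\sum_i\log_2|\Sel_{\phi_i^d}|\le\sum_i\beta(N_{i-1},N_i)+R(n)=U_k(d)+R(n).$$
The chain depends on $n$, but the function $R$ was chosen in advance.
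\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $d=P(n)$, $G=\Sha(A^d)[2^\infty]$ and $r_k=\sum_{k\le i\le\infty}m_i(G)$. Then $r_k=\log_2|G[2^k]|-\log_2|G[2^{k-1}]|$. The Kummer sequence gives
$$\log_2|\Sel_{2^k}(A^d)|=k\rank A^d(\Q)+\log_2|G[2^k]|+\log_2|A^d(\Q)[2^k]|,$$
and the last term is at most $2k\dim A$. By Proposition \ref{selmer}, there is a small function $R\ge1$ such that
\begin{equation}\label{ranks}
\rank A^d(\Q)+r_k=U_k(d)-U_{k-1}(d)+O(R(n))\qquad(1\le k\le k_0+1).
\end{equation}
Taking $k=k_0+1$ gives $r_{k_0+1}=O(R(n))$. So $G$ has $O(R(n))$ summands of order greater than $2^{k_0}$, divisible ones included, while $\Sigma_A(d)$ has none. For $k\le k_0$, subtracting consecutive cases of \eqref{ranks} gives
$$m_k(G)=r_k-r_{k+1}=m_k(\Sigma_A(d))+O(R(n)).$$
Hence $\dist(G,\Sigma_A(d))=O(R(n))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{law}]
Put $d=P(n)$ and $L=\log\log X$. Summation by parts gives $\log_2|\Sigma_A(d)[2^k]|=U_k(d)$. By Theorem \ref{main}, we may therefore replace $\log_2|\Sha(A^d)[2^k]|$ by $U_k(d)$. Now
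$$\tau_B(d)-\tau_A(d)=\sum_{p\in D(d)}f_B(\Frob_p).$$
By Theorem \ref{EK}, the variables $(\tau_B(d)-\tau_A(d)-\langle f_B\rangle L)/\sqrt L$ converge jointly to $(Z_B)$. In particular, with probability tending to one, no $B$ with $\langle f_B\rangle<\mu_k$ attains the maximum defining $U_k(d)$. The result follows from the continuous mapping theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{ell}]
Up to isomorphism, $\B_1$ consists of $E$ and the curve $E'$ given by $y^2=x^3-2ax^2+\Delta x$. Their two-division fields are $\Q(\sqrt\Delta)$ and $\Q(\sqrt b)$. Writing $\chi_\delta$ for the character of $\Q(\sqrt\delta)$, we get
$$f_{E'}=\tfrac12(\chi_b-\chi_\Delta),\qquad f_{E'}^2=\tfrac12(1-\chi_{b\Delta}).$$
Since $\nu$ is the permutation character of the roots of $P$, Frobenius reciprocity gives $\langle\chi_\delta\rangle=j(\delta)$. Thus $\langle f_{E'}\rangle=\mu$ and $\langle f_{E'}^2\rangle=v$, and (i) and (ii) are cases of Theorem \ref{law}.

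If $\mu<0$, then $U_1(P(n))=0$ with probability tending to one. If $v=0$, then $f_{E'}$ vanishes on the support of $\nu$. This support contains the Frobenius of every large prime dividing a value of $P$, so $U_1(P(n))$ is bounded. In both cases (iii) follows from Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{multi}]
Let $A$ be the Weil restriction of $E$ from $F$ to $\Q$, so that $\Sha(A^d)=\Sha(E^d/F)$. Put $G=\Gal(F/\Q)$. Then $\Lambda_0=T_2E\otimes\Z_2[G]$. The ramification hypothesis gives $F\cap\Q(E[2^\infty])=\Q$, so the image of Galois contains $1\otimes g$ for every $g\in G$.

Let $e_\chi\in2^{-r}\Z_2[G]$ be the idempotent of a character $\chi$ of $G$. The stable lattice $\bigoplus_\chi e_\chi\Lambda_0$ lies between $\Lambda_0$ and $2^{-r}\Lambda_0$. It is isomorphic to $\bigoplus_\chi T_2E\otimes\chi$, so Galois acts trivially on it modulo 2. It therefore maximizes $\tau$ for every $d$, and $U_k(d)=U_r(d)$ for $k\ge r$.

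As $P$ has a rational linear factor, $\nu\ge1$ everywhere. So $\langle f_{A_\Lambda}\rangle=\mu_r$ only if Galois acts trivially on $\Lambda/2\Lambda$. In that case every operator $\frac12(1+g)$ preserves $\Lambda$. Taking the product over a basis of $G$ shows that $e_1\Lambda_0\subset\Lambda$, and hence $\Lambda\not\subset2^{1-r}\Lambda_0$. Thus $c=\mu_r-\mu_{r-1}$ is positive.

The group $\Sigma_A(d)$ has $U_r(d)-U_{r-1}(d)$ summands $\Z/2^r\Z$ and none of larger order. By the proof of Theorem \ref{law}, $U_k(P(n))/\log\log X\to\mu_k$ in probability. Theorem \ref{main} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{surface}]
Put $F=\Q[t]/(f)$. Let $m\neq m'$ be squarefree integers such that $K_0=\Q(\sqrt{mm'})$ does not embed in $F$. It suffices to show that $\dim\Sha(E_n^m)[2]+\dim\Sha(E_n^{m'})[2]$ is unbounded. Implied constants below may depend on $a,b,m,m'$, but not on the integer $r$.

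Write $\Delta=f^e\Delta_1$ in $\Z[t]$, with $f$ primitive, $e$ odd and $f\nmid\Delta_1$. By the Chebotarev density theorem, infinitely many degree one primes of $F$ are inert in $FK_0$. So for any $r$ we can choose large primes $p_1,\dots,p_r$, all inert in $K_0$, and a class $n_0$ modulo $Q=\prod p_i^2$, such that
$$\ord_{p_i}f(n_0)=1\qquad\text{and}\qquad p_i\nmid2mm'b(n_0)\Delta_1(n_0).$$
A prime other than the $p_i$ that divides all values of $(b\Delta)(n_0+Qx)$ either divides the content of $b\Delta$ or is at most $\deg(b\Delta)$. Brun's sieve \cite{HR} gives infinitely many $x$ for which the number of further prime factors is bounded in terms of the degree alone. We may therefore choose $n\equiv n_0\pmod Q$ such that $b(n)\Delta(n)$ is nonzero and has $O(1)$ prime factors other than the $p_i$.

Let $\phi$ be the 2-isogeny on $E_n^m$ with kernel generated by $(0,0)$. At $p_i$, its source has reduction type $I_e$ and its target has type $I_{2e}$. The factor of $\T(\phi)$ at $p_i$ is the ratio of their Tamagawa numbers. Since $e$ is odd, this ratio is 2 whether or not the reduction is split. Only $O(1)$ other factors differ from 1, and each is at least $\frac12$. Lemma \ref{basic} now gives
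\begin{equation}\label{lower}
\rank E_n^m(\Q)+\dim\Sha(E_n^m)[2]\ge r-O(1).
\end{equation}
The same holds with $m'$ in place of $m$.

Next we perform the descent by $\phi$ and its dual over $K_0$. The images of the two descent maps in $K_0^\times/K_0^{\times2}$ have even valuation outside $2m\Delta(n)$ and outside $2mb(n)$, respectively. Each $p_i$ is prime to $2mb(n)$ and has a single prime of $K_0$ above it. So these images have dimensions at most $r+O(1)$ and $O(1)$, and
$$\rank E_n^m(\Q)+\rank E_n^{m'}(\Q)=\rank E_n^m(K_0)\le r+O(1).$$
Combining this with \eqref{lower} for $m$ and $m'$, we obtain
$$\dim\Sha(E_n^m)[2]+\dim\Sha(E_n^{m'})[2]\ge r-O(1).$$
As $r$ is arbitrary, the theorem follows.
\end{proof}

\appendix

\section{An Erd\H{o}s--Kac Theorem for Polynomial Values}\label{app}

Results of the following type are well known; see \cite{ELS}. We prove the form we need by the method of Billingsley \cite{B}. The finitely many primes ramified in $K$ do not affect the statement, and we omit them from all sums.

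\begin{theorem}\label{EK}
Let $f_1,\dots,f_l$ be real class functions on $\Gamma$, let $L=\log\log X$, and let $n$ be uniformly distributed in $\Omega(X)$. The variables
$$\frac1{\sqrt L}\Big(\sum_{p\in D(P(n))}f_i(\Frob_p)-\langle f_i\rangle L\Big)$$
converge jointly in distribution to a centered Gaussian vector with covariances $\langle f_if_{i'}\rangle$.
\end{theorem}
\begin{proof}
By the Cram\'er--Wold device, it suffices to treat a single class function $f$. Write $f(p)=f(\Frob_p)$ and put $z=X^{1/\log L}$.

The integer $P(n)$ has $O(\log L)$ prime factors greater than $z$. By Lemma \ref{density} and \eqref{box}, the mean number of $p\le z$ with $p^2\mid P(n)$ is $O(1)$. By Lemma \ref{density} and the Chebotarev density theorem,
$$\sum_{p\le z}f(p)\rho(p)=\langle f\rangle L+O(\log\log L).$$
Let $\xi_p(n)$ be the indicator of $\ord_pP(n)=1$. It is then enough to prove that $Y/\sqrt L$ has the stated limit, where
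$$Y=\sum_{p\le z,\ p\notin S}f(p)\big(\xi_p(n)-\rho(p)\big).$$

Let $Y^*$ be the same sum with the $\xi_p$ replaced by independent Bernoulli variables of means $\rho(p)$. Fix $r\ge1$. The expansion of $Y^r$ has at most $z^r$ terms, each a bounded function of $n$ modulo an integer at most $z^{2r}$. By \eqref{box} and the Chinese remainder theorem, the $r$th moments of $Y$ and $Y^*$ differ by $O(z^{3r}/X)=o(1)$.

The variance of $Y^*$ is $\langle f^2\rangle L+o(L)$. Each higher cumulant is $O(\sum_{p\le z}\rho(p))=O(L)$. Hence the moments of $Y/\sqrt L$ converge to those of a centered Gaussian of variance $\langle f^2\rangle$, and the theorem follows by the method of moments.
\end{proof}

\end{document}
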